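# A sharp energy–capacity inequality across Lagrangian cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitroglou Rizell and Sullivan bounded from below the number of Reeb chords between a Legendrian and its image under a small contact isotopy. Smallness is measured against the negative end of a Lagrangian concordance and involves a conformal factor, which they conjectured to be unnecessary. It has since been removed for the trivial concordance. We prove an inequality with no conformal factor and with the sharp constant for every exact Lagrangian cobordism. The threshold is an energy of holomorphic curves rather than a length of chords, and the contact forms may be degenerate. With a factor 2 in the hypothesis we also prove a cup-length bound for non-transverse chords.

## 1. Introduction

Coefficients are in $\mathbb Z_2$. Let $(\bar X,\lambda)$ be a compact exact symplectic cobordism from a closed contact manifold $(Y_-,\alpha_-)$ to $(Y,\alpha)$. Let $\bar L\subset\bar X$ be an exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda$, with $\dim\Lambda\ge1$. Thus $\bar L$ is cylindrical near its boundary, and $\lambda|_{\bar L}$ has a primitive that is constant on each of $\Lambda_-$ and $\Lambda$. Write $(X,L)$ for the completion, with ends $(-\infty,0]\times Y_-$ and $[0,\infty)\times Y$ and end coordinate $r$.

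Let $\iota_\tau:\Lambda\to Y$, $\tau\in[0,1]$, be a Legendrian isotopy starting at the inclusion, with images $\Lambda_\tau$. Put
$$h_\tau=\alpha(\partial_\tau\iota_\tau),\qquad a=\int_0^1\min h_\tau\,d\tau,\qquad b=\int_0^1\max h_\tau\,d\tau,\qquad \Delta=b-a .$$
If a contact Hamiltonian $H$ generates the isotopy, then $\Delta\le\|H\|_{\rm osc}$.

Let $\phi^\ell$ be the Reeb flow of $\alpha$. A *mixed chord* of length $\ell\in\mathbb R$ is a pair $(x,\ell)$ with $x\in\Lambda$ and $\phi^\ell(x)\in\Lambda_1$. It is *transverse* if $\phi^\ell(\Lambda)$ and $\Lambda_1$ have no common tangent line there.

### Previous results

Let $\sigma$ be the least length of a contractible closed Reeb orbit of $\alpha_-$, or of a Reeb chord of $\Lambda_-$ that is trivial in $\pi_1(Y_-,\Lambda_-)$. The main theorem of [DS1] is a contact analogue of Chekanov's theorem [Che]. It gives $\dim H_*(\Lambda)$ mixed chords, assumed transverse, when $L$ is a concordance, the forms are generic, and
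$$e^A\|H\|_{\rm osc}<\sigma .$$
Here $e^A\ge1$ is a conformal factor, which can be arbitrarily large. The authors conjecture that $e^A$ can be dropped. They also suggest replacing $\sigma$ by the least energy of a holomorphic plane or half-plane.

For the *trivial* cobordism, $e^A$ was removed in [DS2] for contactizations, and by Oh [Oh2] and Dimitroglou Rizell–Sullivan [DS3] for general contact manifolds; see also [Li, Ca]. Given an augmentation, [DS3] also yields $\dim H_*(\Lambda)-2(k-1)$ chords when $\|H\|_{\rm osc}$ is below the length of the $k$-th chord of $\Lambda$. These results involve the chords of $\Lambda$ itself and say nothing when $\Lambda$ has many short chords. For nontrivial cobordisms I know of no improvement on [DS1].

### New results

Let $J_-$ be a compatible cylindrical almost complex structure on $\mathbb R\times Y_-$. The Hofer energy of a curve $v$ is $\sup\int v^*d(\varphi(r)\alpha_-)$, over nondecreasing $\varphi:\mathbb R\to[0,1]$. Consider nonconstant $J_-$-holomorphic curves of the following kinds, with boundary on $\mathbb R\times\Lambda_-$:

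1. planes and half-planes;
2. strips $\mathbb R\times[0,1]\to\mathbb R\times Y_-$ on which $r$ is bounded below and whose cross-sections are trivial in $\pi_1(X,L)$.

Let $\hbar_1(J_-)$ be the infimum of the energies of curves of the first kind, and $\hbar(J_-)$ the infimum over both kinds (compare [Ak]). Let $\hbar_1$ and $\hbar$ be the suprema over $J_-$.

Define $\sigma_X$ like $\sigma$, but using chords that are trivial in $\pi_1(X,L)$. By (F1) below,
$$\hbar_1\ge\sigma,\qquad \hbar\ge\sigma_X .$$

Let $\beta(L)$ be the rank of the bilinear form $(x,y)\mapsto\langle x\smile y,[\Lambda]\rangle$ on $H^*(L)$. If $\beta(L)>0$, let ${\rm cl}(L)$ be the largest number of positive-degree classes in $H^*(L)$ whose product is nonzero on $[\Lambda]$.

For a concordance, $\beta(L)=\dim H_*(\Lambda)$ and ${\rm cl}(L)$ is the cup-length of $\Lambda$. If $L$ is connected and both ends are nonempty, then $[\Lambda]\ne0$ in $H_*(L)$, so $\beta(L)\ge2$.

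**Theorem A.** *Suppose $\Delta<\hbar$. If the mixed chords with length in $[a,b]$ are transverse, there are at least $\beta(L)$ of them. In particular, if $\beta(L)>0$, such a chord exists without any transversality assumption.*

**Theorem B.** *Suppose $2\Delta<\hbar_1$. Then the conclusion of Theorem A holds. Moreover, if $\beta(L)>0$, then for every $\varepsilon>0$ there are at least ${\rm cl}(L)+1$ mixed chords with length in $(a-\varepsilon,b+\varepsilon)$, whether or not they are transverse.*

**The conjecture of [DS1].** For a concordance, Theorem A gives $\dim H_*(\Lambda)$ chords as soon as $\|H\|_{\rm osc}<\sigma_X$. The proof in [DS1, §8.3] identifies the two notions of trivial chord, and with that identification this is the conjectured statement. The two notions do agree whenever $\pi_1(Y_-)\to\pi_1(X)$ is injective. This covers all concordances in symplectizations and all pairs of forms $\alpha=g\alpha_-$ with $g\ge1$. When they differ, Theorem B applies under $2\|H\|_{\rm osc}<\sigma$.

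**Lengths of cobordisms.** Let ${\rm disp}(\Lambda)$ be the infimum of $\Delta$ over isotopies with no mixed chords. Let $\bar L\subset[-S,0]\times Y$ be connected with both ends nonempty. Let $\sigma_0$ be the least $\alpha$-length of a chord of $\Lambda_-$ or a contractible closed orbit. Theorem A gives
$$S\ge\log\big(\sigma_0/{\rm disp}(\Lambda)\big).$$
The earlier bounds need augmentations [ST], or a concordance and the conformal factor [DS1].

**Theorem A is sharp.** Take a prequantization bundle with fibres of length 1 and local form $dz-y\,dx$. Let $\Lambda$ be a small unknot with front $z=\pm g(x)$, whose shortest chord has length $\sigma=2\max g<1/2$. For the trivial cobordism, $\hbar\ge\sigma$.

The isotopy $(x,ty,tz)$, with $t$ decreasing from 1 to $\epsilon$, has oscillation less than $\sigma$. Choose $x_0$ with $dg(x_0)\neq0$, and continue with $(x_0+t(x-x_0),\epsilon y,t\epsilon z)$, which has oscillation $O(\epsilon)$. The result is close to $(x_0,0,0)$, so it has no mixed chords. Hence ${\rm disp}(\Lambda)=\hbar=\sigma$.

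**The gain can be infinite for the trivial cobordism.** Let $Y$ be the prequantization of a quartic K3 surface, and let $\Lambda$ lift a Lagrangian sphere. Then $\sigma<\infty$ because $\pi_1(Y)$ is finite.

Simple holomorphic spheres and discs in the K3 surface have expected dimensions $-2$ and $-1$. By [La], a generic almost complex structure therefore admits no nonconstant spheres or discs. For its cylindrical lift, curves of kinds 1 and 2 with finite energy project to points, by removal of singularities. They have zero $d\alpha$-area and are therefore constant. So $\hbar=\infty$, and there are two mixed chords for every isotopy and every contact form.

I do not know whether the factor 2 in Theorem B is necessary. I also do not recover the bounds of [DS3] that use augmentations.

**Method.** We use Floer homology in short action windows [Che], V-shaped Hamiltonians [CFO], and traces of Legendrian isotopies [EG, Cha]. The idea of following barcodes through shrinking windows comes from [DS2, DS3].

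There are two new ingredients. Lemma 4 shows that crossing a trace changes the energy of a holomorphic curve by at most the oscillation. Section 3 identifies the obstruction to a barcode normal form for a complex that is only defined in short windows, and shows that its vanishing propagates along the isotopy.

## 2. Conventions and standard facts

After subtracting an exact form supported inside $\bar X$, we assume $\lambda|_L=0$. Hamiltonian vector fields satisfy $d\lambda(\cdot,X_H)=dH$. A *solution* is a map $u:\Sigma=\mathbb R\times[0,1]\to X$ with relatively compact image and
$$\partial_su+J(\partial_tu-X_H)=0,\qquad u(s,0)\in L,\quad u(s,1)\in L'.$$
If $\lambda|_{L'}=dP$, the action of a path is $\mathcal A(\gamma)=\int\gamma^*\lambda-\int H\,dt-P(\gamma(1))$, and
$$\frac d{ds}\mathcal A(u(s,\cdot))=\int_0^1\big(|\partial_su|^2-\partial_sH\big)\,dt. \tag{1}$$
Inputs are at $s=+\infty$, so differentials lower the action. A solution *lies in* an interval $I$ if every path $u(s,\cdot)$ has action in $I$.

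**(F1) Punctures** [Ho, Ab]. Consider a curve of finite Hofer energy $E$ in a symplectization, with boundary on a Legendrian cylinder. Each puncture is either removable or has the following behaviour. The integrals of the contact form over small circles or arcs around it tend to $\pm T$, where $0<T\le E$, and a sequence of these circles or arcs converges to a Reeb orbit or chord of length $T$. A nonconstant curve has a nonremovable puncture. No nondegeneracy is needed.

**(F2) No escape** [AS, Lemma 7.2; CO, Lemma 2.2]. Suppose that near a level $\{r=c\}$ of the positive end, $J$ is cylindrical and $H=H(r)$. Suppose that above this level the boundary conditions are cylinders and the data do not depend on $s$. If $c$ is a regular value, then $\{r\circ u\ge c\}$ has no compact component.

**(F3) Exact Floer theory** [Fl1, Oh1]. For generic data, counts of solutions confined to a compact set give differentials, continuation maps and chain homotopies with the usual identities. Moving boundary conditions are allowed. Requiring $u(0,0)$ to lie on a cycle dual to a class in $H^*(L)$ gives *cap operators*. These do not increase the action and commute with continuation maps up to homotopy.

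**(F4) Small Hamiltonians** [Fl2, Po, Oh1]. Let $L'=L$ and let $F|_L$ be Morse–Bott. Suppose the solutions for $\epsilon F$ stay in a fixed compact set. For small $\epsilon$, their Floer homology is the Morse cohomology of $F|_L$, filtered by $-\epsilon F$, and cap operators correspond to cup products. On the filtration quotient belonging to a critical manifold, the identification is the one given by local Floer homology.

**(F5) Stability** [BL]. Let $\mathcal P,\mathcal P'$ be pointwise finite-dimensional persistence modules, interleaved by maps $\mathcal P(c)\to\mathcal P'(c+\delta_+)$ and $\mathcal P'(c)\to\mathcal P(c+\delta_-)$. Then the bars of $\mathcal P$ longer than $\delta_++\delta_-$ inject into the bars of $\mathcal P'$, and each endpoint moves by an amount in $[-\delta_-,\delta_+]$.

## 3. Complexes defined in short windows

A *system of width $W$* consists of finitely many generators with real actions, and a matrix $d$ with the following properties. The entry $\langle dx,y\rangle$ is specified when the *drop* $\mathcal A(x)-\mathcal A(y)$ is less than $W$. It vanishes unless the drop is positive. All entries of $d^2$ with drop less than $W$ vanish.

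For $q-p\le W$, the generators with action in the window $(p,q]$ form a complex. Call its homology $V(p,q)$. There are *window maps* $V(p,q)\to V(p',q')$ for $p\le p'$ and $q\le q'$. For $p_0\le p_1\le p_2\le p_0+W$ there are natural exact triangles, with connecting maps $\partial:V(p_1,p_2)\to V(p_0,p_1)$.

A system may contain a string $x\to y\to z$ of total drop at least $W$, so it need not split into pairs and single generators. The following condition excludes this. It is a homological version of the vanishing of Eisenbud's operator [Ei].

**Definition.** Let $w\le W$. The system satisfies $(*_w)$ on an interval $N$ if
$$\partial\partial:V(p_2,p_3)\to V(p_1,p_2)\to V(p_0,p_1)$$
vanishes for all $p_0\le p_1\le p_2\le p_3$ in $N$ with $p_2-p_0\le w$ and $p_3-p_1\le w$.

This composite vanishes automatically if all generators in $(p_0,p_3]$ lie in one window of length $W$.

For $\delta_\pm\ge0$, a *$(\delta_+,\delta_-)$-interleaving* consists of maps
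$$\mathfrak f:V(p,q)\to V'(p+\delta_+,q+\delta_+),\qquad \mathfrak g:V'(p,q)\to V(p+\delta_-,q+\delta_-).$$
They must commute with window maps and with $\partial$, and both composites must be window maps. Put $\delta=\delta_++\delta_-$.

**Lemma 1.** *Let $V,V'$ be interleaved on windows of length at most $w$. If $V$ satisfies $(*_w)$ on $[n_-,n_+]$, then $V'$ satisfies $(*_{w-\delta})$ on $[n_-+\delta_+,n_+-\delta_-]$.*

*Proof.* Take $p_0,\dots,p_3$ as in the conclusion. By naturality, $\partial\partial$ factors as
$$V'(p_2,p_3)\xrightarrow{\partial}V'(p_1-\delta,p_2)\xrightarrow{\partial}V'(p_0-\delta,p_1-\delta)\xrightarrow{\mathfrak f\mathfrak g}V'(p_0,p_1).$$
Now $\mathfrak g\partial\partial=\partial\partial\mathfrak g$. This vanishes by $(*_w)$ for the points $p_0-\delta_+,\ p_1-\delta_+,\ p_2+\delta_-,\ p_3+\delta_-$. ∎

**Lemma 2.** *Suppose $(*_w)$ holds on $[n_-,n_+]$. Keep only the generators in $(n_-,n_+]$ and the entries of drop less than $w$. After a change of basis preserving the action filtration, the system is a direct sum of single generators and pairs $dx=y$.*

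*Proof.* Set the entries of drop at least $w$ equal to zero. If $d\neq0$, let $\gamma<w$ be the least drop of a nonzero entry, attained by $\langle dx,y\rangle$. Then $d$ vanishes on every window of length $\gamma$.

For a generator of action $c$, apply $(*_w)$ to the points $c-w-\gamma,\ c-w,\ c-\gamma,\ c$, replacing any point below $n_-$ by $n_-$. This shows that $d^2$ lowers the action by at least $w+\gamma$.

Replace $y$ by $dx$. Then replace each generator $z\neq x$ with $\langle dz,y\rangle=1$ by $z+x$. Both changes preserve the filtration, by minimality of $\gamma$. We now have $dy=d^2x$, and $\langle dz,x\rangle=\langle d^2z,y\rangle$ for all $z$. So all entries out of $y$ and into $x$ have drop at least $w$.

The pair therefore splits off. Its complement still satisfies $(*_w)$, and we conclude by induction. ∎

Call a generator of this normal form *$v$-long* if it is single or belongs to a pair of drop at least $v$. For $0<v\le w$, the persistence module $c\mapsto V(c-v,c)$ of the normal form has one bar for each generator:

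- a $v$-long generator of action $c$ gives $[c,c+v)$;
- in a pair $dx=y$ of drop less than $v$, the generator $y$ gives $[\mathcal A(y),\mathcal A(x))$, and $x$ gives $[\mathcal A(y)+v,\mathcal A(x)+v)$.

**Proposition 3.** *Let $\nu>0$, $0=a_0\ge\dots\ge a_M$ and $0=b_0\le\dots\le b_M$. Put $w_j=w-b_j+a_j$, and assume $w_j-w_{j+1}<\nu$ and $w_M>3\nu$. Let $V_0,\dots,V_M$ be systems such that:*

- *$V_j$ and $V_{j+1}$ are $(b_{j+1}-b_j,\,a_j-a_{j+1})$-interleaved on windows in $[-5w,5w]$ of length at most $w_j$;*
- *$V_0$ satisfies $(*_w)$ on $[-w,w]$.*

*Then the number of generators of $V_M$ with action in $[a_M-\nu,b_M+\nu]$ is at least the rank $\beta$ of $V_0(\nu-w,\nu)\to V_0(-\nu,w-\nu)$.*

*Proof.* By Lemma 1, $V_j$ satisfies $(*_{w_j})$ on $N_j=[a_j-w_j,b_j+w_j]$. So it has a normal form there. Put $v_j=w_j-3\nu$. We show that this normal form has at least $\beta$ generators that are $v_j$-long and have action in $[a_j-\nu,b_j+\nu]$.

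For $j=0$, the rank $\beta$ counts the generators in $(-\nu,\nu]$ with no partner in $(\nu-w,w-\nu]$. These are $v_0$-long.

For the inductive step, consider $c\mapsto V_j(c-v_j,c)$ and $c\mapsto V_{j+1}(c-v_j,c)$, both set to zero for $c\notin[-3w,3w)$. They are interleaved. The first has $\beta$ bars $[c,c+v_j)$ with $c\in[a_j-\nu,b_j+\nu]$.

By (F5) these bars are matched with distinct bars of the second module. The matched bars have length at least $v_{j+1}$ and endpoints in $[a_{j+1}-\nu,\,b_{j+1}+\nu+v_j]$. For $c$ in a neighbourhood of this interval, $(c-v_j,c]\subset N_{j+1}$, because $v_j<w_{j+1}-2\nu$. So the matched bars are bars of the normal form of $V_{j+1}$.

By the list above, their generators are $v_{j+1}$-long. The action of each is either the left endpoint of its bar or the right endpoint minus $v_j$. In both cases it lies in $[a_{j+1}-\nu,b_{j+1}+\nu]$. ∎

## 4. Floer data and the flux estimate

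### Constants

Composing $\iota_\tau$ with a time-dependent Reeb flow shifts $a$, $b$ and all chord lengths by the same amount. We may therefore assume that $h_\tau$ vanishes at a fixed point of $\Lambda$, so that $\min h_\tau\le0\le\max h_\tau$. Let $\Delta(\tau)$ be the oscillation of the isotopy on $[0,\tau]$. For $0<\eta<1/2$ put
$$\tilde a=(1+\eta)a-\eta,\qquad \tilde b=(1+\eta)b+\eta,\qquad\tilde\Delta=\tilde b-\tilde a .$$

Choose $J_-$ and $w$, and then arbitrarily small $\eta,\nu>0$, so that with $W=w+\nu$:

- **Case A** (Theorem A): $\tilde\Delta+3\nu<w$ and $W<(1-\eta)\hbar(J_-)$;
- **Case B** (Theorem B): $2\tilde\Delta+3\nu<w$ and $W<(1-\eta)\hbar_1(J_-)$.

We also require every nonconstant Reeb chord of $\Lambda$ or $\Lambda_-$ to be longer than $2\nu$. Fix a compatible $J$ on $X$ that equals $J_-$ on the negative end and is cylindrical on the positive end.

### Traces

For fixed $\tau$, Sard's theorem gives $\phi^\vartheta(\Lambda_\tau)\cap\Lambda=\emptyset$ for almost every $\vartheta$. This condition is open in $\tau$. Subdivide $[0,1]$ so that one value of $\vartheta$ works on each piece, and reparametrize the isotopy to pause near the subdivision points. We obtain a smooth function $\vartheta(\tau)$, with $\vartheta(0)=0$, such that $\phi^{\vartheta(\tau)}(\Lambda_\tau)$ misses $\Lambda$ for all $\tau$ in the support of $h$. Hence there is a smooth family of functions $\tilde h_\tau$ on $Y$, vanishing near $\Lambda$, with $\tilde h_\tau\circ\phi^{\vartheta(\tau)}\circ\iota_\tau=h_\tau$.

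Let $\chi$ be smooth and nondecreasing, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. For a large number $R$ and each $\tau$, put
$$\zeta(r)=\tau\chi(r/R),\qquad \kappa_r=\phi^{(1-\chi(r/R-1))\,\vartheta(\zeta(r))}\circ\iota_{\zeta(r)} .$$
Then $\kappa_r=\iota_0$ for $r\le R$, and $\kappa_r=\iota_\tau$ for $r\ge3R$.

Let $T_\tau$ be obtained from $L$ by replacing its positive end with $\{(r,\kappa_r(x))\}$. On this end,
$$\alpha|_{T_\tau}=g_r\,dr,\qquad g_r(x)=g^0(r)+\zeta'(r)h_{\zeta(r)}(x),\qquad \int_0^\infty(\max g_r-\min g_r)\,dr=\Delta(\tau), \tag{2}$$
where $g^0$ does not depend on $x$.

To make $T_\tau$ Lagrangian, put $G(r,y)=\zeta'(r)\tilde h_{\zeta(r)}(y)$ and $\Psi_\tau(r,y)=(r,\phi^{G(r,y)}(y))$. For large $R$, the map $\Psi_\tau$ is $C^1$-close to the identity in the cylindrical metric. So it is a diffeomorphism, and $J_\tau=\Psi_{\tau*}J$ is tame. It preserves $r$ and is the identity near $L$. On $T_\tau$,
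$$\Psi_\tau^*(e^r\alpha)=e^r(\alpha+dG)=e^rg^0(r)\,dr+d(e^rG).$$
Thus $L_\tau=\Psi_\tau(T_\tau)$ is an exact Lagrangian isotopy with $L_0=L$. Its primitives can be taken to vanish for $r\ge3R$, and they are constant on the negative end.

### The Hamiltonian

Take $r_0>3R$ and put $\rho=e^{r-r_0}$ on the positive end. The notation $\{\rho\le c\}$ includes the rest of $X$. We do Floer theory with the form $\hat\lambda=e^{-r_0}\lambda$.

Let $j_\tau$ be the evident parametrization of $L_\tau$, and write $j_\tau^*\hat\lambda=dP_\tau$ with $P_\tau=0$ for $r\ge3R$. The function $\Gamma_\tau=\hat\lambda(\partial_\tau j_\tau)-\partial_\tau P_\tau$ equals $\rho h_\tau$ for $r\ge3R$ and is $O(e^{-r_0})$ elsewhere. Fix $r_0$ so large that $|P_\tau|\le1$ and, on $\{\rho\le1+\eta\}$,
$$(1+\eta)\min h_\tau-\eta/2\ \le\ \Gamma_\tau\ \le\ (1+\eta)\max h_\tau+\eta/2. \tag{3}$$

Put $B=16w+4$. Choose $1<\rho_1<\rho_2<\rho_3<\rho_4<1+\eta$ and a smooth function $k(\rho)\ge0$ such that:

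- $k=B$ for $\rho\le1$, and $k$ is concave on $[1,\rho_1]$;
- $k''>0$ on $(\rho_1,\rho_2)\cup(\rho_3,\rho_4)$, and $k=0$ on $[\rho_2,\rho_3]$;
- $k'=B$ for $\rho\ge\rho_4$.

Let $D_\tau$ be the Floer datum $(L,L_\tau,k,J_\tau)$. We use only the components of the path space that correspond, under the isotopy $L_\tau$, to constant paths in $L$.

Hamiltonian chords in $\{\rho\le\rho_1\}$ have action at most $1-B$, and those in $\{\rho\ge\rho_4\}$ have action at least $B$. The others correspond to Reeb chords from $\Lambda$ to $\Lambda_\tau$ of signed length $\ell=k'(\rho)$. Their action $\rho k'-k$ depends only on $\ell$. Since $d(\rho k'-k)=\rho\,dk'$,
$$\mathcal A=\bar\rho\,\ell\quad\text{for some }\bar\rho\in[1,1+\eta]. \tag{4}$$

A *perturbation* of $D_\tau$ means a $C^\infty$-small, $t$-dependent change of $k$ and $J_\tau$ supported in $\{1<\rho<\rho_4\}$.

**Lemma 4 (flux estimate).** *Let $u$ be a solution for $D_\tau$, or for a perturbation of it, lying in $I\subset[-B/2,B/2]$. On each connected component of the preimage of the negative end, $u$ has Hofer energy at most $|I|+\Delta(\tau)$.*

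*Proof.* Apply $\Psi_\tau^{-1}$. On $\{\rho\le1\}$ the map $u$ is now $J$-holomorphic, with boundary on $L$ and $T_\tau$.

Let $f=r\circ u$ on the preimage of the positive end, and $f=0$ elsewhere. For large $|s|$, the path $u(s,\cdot)$ is close to the set of Hamiltonian chords with action in $\bar I$, so $f>r_0$ there. Call $c\in(0,r_0)$ *regular* if it is a regular value of both $f$ and $f|_{\partial\Sigma}$.

For regular $c$, each component $Z$ of $\{f\le c\}$ is compact. Its *free boundary* is $Z\cap f^{-1}(c)$, and its *flux* $\mu(Z)$ is the integral of $u^*\alpha$ over the free boundary. Where $0<f<r_0$,
$$u^*\alpha=f_s\,dt-f_t\,ds,\qquad u^*d\alpha=(f_{ss}+f_{tt})\,ds\wedge dt\ge0. \tag{5}$$
In particular $\mu(Z)>0$.

*Step 1: levels above the trace.* Let $c\in(3R,r_0)$ be regular. By (F2), every component of $\{f\ge c\}$ contains an end of the strip.

Suppose the two ends lie in different components. Integrate the nonnegative form $d(u^*\hat\lambda-(H-B)dt)$ over the component containing $s=-\infty$. Its free boundary contributes negatively, so Stokes' theorem gives $\lim_{s\to-\infty}\mathcal A(u(s,\cdot))+B\le0$. This contradicts $I\subset[-B/2,B/2]$.

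So $\{f\ge c\}$ is connected. Integrating the same form over it gives
$$e^{c-r_0}\sum_Z\mu(Z)\le|I|. \tag{6}$$

*Step 2: free boundaries are connected.* By (2) and (5), $f$ is subharmonic on $\{0<f<r_0\}$. There it satisfies $f_t=0$ on $\{t=0\}$ and $f_t=-g_rf_s$ on $\{t=1\}$. At a local maximum on the boundary, $f_s=0$ and hence $f_t=0$.

The maximum principle and Hopf's lemma now show that no compact component of a regular superlevel set has its maximum below $r_0$. With Step 1, it follows that $\{f>c\}$ is connected for every regular $c$.

Every component of $f^{-1}(c)$ is a circle or a properly embedded arc, so it separates the strip. Consequently the free boundary of each $Z$ is a *single* circle or arc. If it is an arc, its endpoints lie on the same boundary line, since it does not separate the two ends of the strip.

*Step 3: crossing the trace.* Fix a component $Q$ of the preimage of the negative end. Let $Z_c$ be the component of $\{f\le c\}$ that contains $Q$. For regular $c<c'$, put $A=Z_{c'}\cap\{f\ge c\}$. Stokes' theorem, (5) and the positivity of all fluxes give
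$$\mu(Z_c)\le\mu(Z_{c'})+\int_{A\cap\partial\Sigma}u^*\alpha. \tag{7}$$

Suppose all values in $[c,c']$ are regular. Then $A$ is the product of $[c,c']$ with the free boundary of $Z_{c'}$. By Step 2, $A\cap\partial\Sigma$ is either empty or consists of two arcs on one boundary line. Along one arc $f$ increases from $c$ to $c'$, and along the other it decreases from $c'$ to $c$. By (2), the last term of (7) is then at most $\int_c^{c'}(\max g_r-\min g_r)\,dr$.

For arbitrary regular $c<c'$, that term is at most $\max|g|\int_c^{c'}n(r)\,dr$, where $n(r)=\#(f^{-1}(r)\cap\partial\Sigma)$. The function $n$ is locally integrable on $(0,r_0)$ by the area formula.

Now fix regular $c_1<R$ and $c_2>3R$. The nonregular values in $[c_1,c_2]$ form a compact null set. Cover it by finitely many intervals with regular endpoints on which the total integral of $n$ is arbitrarily small. Summing (7) over these intervals and the complementary ones gives
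$$\mu(Z_{c_1})\le\mu(Z_{c_2})+\Delta(\tau).$$

*Step 4: the negative end.* There, replace $\lambda$ by $\varphi(r)\alpha_-$, where $\varphi\ge0$ is nondecreasing and $\varphi(0)=1$. The resulting continuous form vanishes on $L$, and its differential is nonnegative on complex lines. By Stokes' theorem on $Z_{c_1}$, the Hofer energy of $u|_Q$ is at most $e^{c_1}\mu(Z_{c_1})$. Let $c_1\to0$ and $c_2\to r_0$, and use (6). ∎

**Lemma 5.** *There is a compact set $\mathcal K\subset\{\rho\le1+\eta\}$ with the following property. For every $\tau$, its interior contains every solution for $D_\tau$, or for a perturbation of it, that lies in an interval $I\subset[-B/2,B/2]$ with $|I|\le W-\Delta(\tau)$.*

*Proof.* By (F2), such solutions stay in $\{\rho\le\rho_4\}$. We claim that their derivatives are uniformly bounded in a metric that is cylindrical on the ends. Otherwise, rescale at points where $|du|$ is at least half its supremum. This produces a nonconstant holomorphic plane or half-plane $v$.

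If the images of these points go down the negative end, then $v$ lies in $\mathbb R\times Y_-$. By Lemma 4 its energy is at most $W<\hbar_1(J_-)$, which is impossible.

Otherwise $v$ lies in $\{\rho\le\rho_4\}$ and has finite symplectic area. Choose a primitive of the symplectic form that vanishes on the boundary Lagrangian of $v$ and agrees with $\hat\lambda$ on the negative end. On $\{\rho\le\rho_4\}$ this primitive is bounded in the metric defined by $d\hat\lambda$ and $J$. Finite area gives arbitrarily large circles or half-circles whose images have length tending to zero in that metric. By Stokes' theorem $v$ has zero area, a contradiction.

With this derivative bound, a path $u(s,\cdot)$ that reaches far down the negative end lies there entirely. Its action is then at most $1-B+o(1)$, which is outside $I$. ∎

## 5. Interleavings

For a partition $0=\tau_0<\dots<\tau_M=1$, put
$$a_j=\int_0^{\tau_j}\big((1+\eta)\min h_\tau-\eta\big)d\tau,\qquad b_j=\int_0^{\tau_j}\big((1+\eta)\max h_\tau+\eta\big)d\tau .$$
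Thus $a_M=\tilde a$ and $b_M=\tilde b$.

**Proposition 6.** *Take a sufficiently fine partition, and then sufficiently small generic perturbations of the $D_{\tau_j}$. Their chords with $|\mathcal A|\le7w$ generate systems $V_j$ of width $W-\Delta(\tau_j)$. The systems $V_j$ and $V_{j+1}$ are $(b_{j+1}-b_j,\,a_j-a_{j+1})$-interleaved on windows in $[-5w,5w]$ of length at most $W-\Delta(\tau_{j+1})$. All these maps commute with cap operators.*

*Proof.* Lemma 5 and (F3) give the systems.

For the interleavings, use moving boundary conditions $u(s,1)\in L_{\tau(s)}$ and small generic perturbations of $(k,J_{\tau(s)})$. For $\mathfrak f$ and $\mathfrak g$, the function $\tau(s)$ runs monotonically between $\tau_j$ and $\tau_{j+1}$. For the homotopies, use the usual family of paths that go out and back, joining the constant path to the broken one.

The moving boundary adds the term $\tau'(s)\Gamma_{\tau(s)}$ to (1). We count only solutions contained in $\mathcal K$. By (3), $\mathfrak f$ raises the action by at most $b_{j+1}-b_j$, and $\mathfrak g$ by at most $a_j-a_{j+1}$. The homotopies raise it by at most the sum of these. The spare $\eta/2$ in (3) absorbs the perturbations. The same bounds show that all breaking occurs at generators in the prescribed windows.

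It remains to show that none of these solutions touches $\partial\mathcal K$. Suppose this fails for a sequence of partitions and perturbations whose mesh and size tend to zero. Translate the touching points to $s=0$ and pass to a subsequence on which the data converge to some $D_\tau$. Exactness excludes bubbling in $\mathcal K$. The limit is a solution for $D_\tau$ that touches $\partial\mathcal K$ and lies in an interval of length at most $W-\Delta(\tau)$. This contradicts Lemma 5.

So the solutions in $\mathcal K$ form an open and closed part of each compactified moduli space, and (F3) applies to them. ∎

## 6. The initial system

**Proposition 7.** *For suitable arbitrarily small perturbations of $D_0$, the following hold.*

1. *There is a map $\Theta:H^*(L)\to V_0(\nu-w,\nu)$ that takes cup products to cap operators. If $\Theta(x)$ maps to zero in $V_0(-\nu,w-\nu)$, then $\langle x\smile y,[\Lambda]\rangle=0$ for all $y\in H^*(L)$.*
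2. *In Case A, $V_0$ satisfies $(*_w)$ on $[-w,w]$.*

### Auxiliary Hamiltonians

At $\tau=0$ both boundary conditions are $L$. Replace $\hat\lambda$ by the form that equals $(1-\eta)\lambda$ off the positive end and $\psi(r)\alpha$ on it, where $\psi'>0$ and $\psi=\rho$ for $\rho\ge1$. This does not change $V_0$, because the Hamiltonian is constant where the form changes.

Fix $\rho_*\in(\rho_2,\rho_3)$ and choose functions $F_\pm$ on $X$ as follows.

- On the negative end, $F_\pm=3\pm e^r$.
- On $\{\rho\le1\}$, $F_\pm\ge2$ and $F_\pm|_L$ is Morse.
- On $\{\rho\ge1\}$, both equal one function $F(\rho)$, which vanishes near $[\rho_4,\infty)$. Its only critical point in $[1,\rho_3]$ is a nondegenerate minimum $F(\rho_*)=0$.

Let $F_0(\rho)$ be supported in $(1,\rho_4)$ and equal to $F$ for $\rho\ge\rho_1$. Let $k^+$ equal $k$ for $\rho\ge\rho_2$ and zero elsewhere. For small $\epsilon>0$ put
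$$H^0=k+\epsilon F_0,\qquad K_\pm=k^++\epsilon F_\pm .$$
Then $K_\pm\le H^0$, with equality for $\rho\ge\rho_2$. Their chords are of four types:

- the common Morse–Bott family $\{\rho_*\}\times\Lambda$, of action 0;
- common chords in $\{\rho>\rho_3\}$, of action greater than $\nu$;
- further chords of $K_\pm$, near critical points of $F_\pm|_L$, with action in $(-\nu,-\epsilon)$;
- further chords of $H^0$, of action less than $-\nu$.

Consider the monotone homotopies $(1-\theta(s))K_\pm+\theta(s)H^0$, where $\theta$ decreases from 1 on $\{s\le0\}$ to 0 on $\{s\ge1\}$. We also allow $\theta\equiv0$, which gives the equation for $K_\pm$.

Achieve transversality by perturbations much smaller than $\epsilon$. Take them supported near the chords with $|\mathcal A|\le B/2$, and equal near the common chords. Use $H^0$ to define $V_0$.

In Case A, call a window *allowed* if it lies in $[-w,w]$ and has length at most $W$. In Case B, call it allowed if it lies in $(-\nu,w]$ or in $(-w,\nu]$.

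**Lemma 8.** *For small $\epsilon$, the solutions of these equations that lie in allowed windows stay in a compact set independent of $\epsilon$.*

*Proof.* By (F2) they stay in $\{\rho\le\rho_4\}$. On the negative end, $X_H$ is $e(s)$ times the Reeb field, where $\pm e(s)\ge0$ and $e(s)=O(\epsilon)$.

On that end, replace $e^r$ by a nondecreasing $\varphi(r)\ge0$ with $\varphi(0)=1$, both in the one-form and in the Hamiltonian. Hamilton's equation still holds for the same vector field, and the homotopy is still monotone. So the modified action $\mathcal A_\varphi$ is nondecreasing along $u$, and it has the same limits as $\mathcal A$.

It follows that every holomorphic curve in $\mathbb R\times Y_-$ obtained as a limit, by rescaling or by letting $\epsilon\to0$, has Hofer energy at most $W/(1-\eta)$. The argument of Lemma 5 now gives a uniform bound on $|du|$.

Suppose $\epsilon_i\to0$ and that solutions $u_i$ go arbitrarily far down the negative end. Let $\bar r_i(s)$ be the mean of $r$ along $u_i(s,\cdot)$, where now $r$ is extended by zero off the negative end. Let $S_i$ be a component of $\{\bar r_i\le\min\bar r_i+1\}$ that contains a minimum point. For paths in the negative end, put $m_i(s)=\int u_i(s,\cdot)^*\alpha_-$. With $\pi$ the projection to the contact planes, the equation gives
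$$\bar r_i'=m_i-e_i,\qquad m_i'=\int_0^1|\pi\partial_tu_i|^2dt. \tag{8}$$

*Claim: $|du_i|\to0$ uniformly on $S_i\times[0,1]$.*

Centre the solutions at arbitrary points $s_i\in S_i$ and translate in $r$. A subsequence converges to a holomorphic strip $v$ on which $r$ is bounded below. Its cross-sections are trivial in $\pi_1(X,L)$. We must show that $v$ is constant. In Case A this follows from the definition of $\hbar$.

In Case B, let $m(s)=\int v(s,\cdot)^*\alpha_-$. By (8) and the lower bound on $r$, we have $m(-\infty)\le0\le m(+\infty)$. Taking $\varphi\equiv1$ shows that $(1-\eta)m_i-\theta B+O(\epsilon_i)$ lies in the window. There are two possibilities.

- The window lies in $(-\nu,w]$. Then $m(-\infty)\ge-2\nu$.
- The window lies in $(-w,\nu]$. Paths far down the end have ordinary action $-\theta B+o(1)$, so $\theta<1$ along them. Hence either $\theta\equiv0$ or $s_i\to+\infty$. In both cases $\theta=0$ in the limit, so $m(+\infty)\le2\nu$.

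By (F1) and the choice of $\nu$, one puncture of $v$ is removable. So $v$ is a half-plane of energy less than $\hbar_1(J_-)$, and it is constant. This proves the claim.

For $s\in S_i$, the path $u_i(s,\cdot)$ therefore projects into a standard neighbourhood of $\Lambda_-$, where $\alpha_-=dz-p\,dq$. Since $z=p=0$ at its endpoints,
$$|m_i|=\Big|\int p\,dq\Big|\le C\int_0^1|\pi\partial_tu_i|^2dt=Cm_i' .$$
By (8), $\pm\bar r_i'\le|m_i|\le Cm_i'$. For the sign $+$, integrate from the minimum point to the right end of $S_i$. For the sign $-$, integrate from the left end of $S_i$ to the minimum point. Either way $1\le2C\sup_{S_i}|m_i|\to0$, a contradiction. ∎

### Proof of Proposition 7

By Lemma 8, on allowed windows we have Floer homologies $U_\pm$ of $K_\pm$ and continuation maps $\Phi_\pm:U_\pm\to V_0$. These maps commute with window maps, with $\partial$ and with cap operators.

On windows above $-\epsilon$ the two complexes have the same generators. Solutions of zero energy are constant, so $\Phi_\pm$ is the identity plus terms that lower the action. Thus *$\Phi_\pm$ is an isomorphism on windows above $-\epsilon$.*

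By (F2), the solutions for $K_\pm$ that lie in $(-\nu,\nu]$ stay in $\{\rho<\rho_3\}$, where $K_\pm=\epsilon F_\pm$. So (F4) gives
$$U_-(-\nu,\nu)=H^*(L),\qquad U_+(-\nu,\nu)=H^*(L,\Lambda_-),\qquad U_\pm(-\epsilon,\nu)=H^*(\Lambda),$$
and the window maps to $U_\pm(-\epsilon,\nu)$ are the restriction maps.

The continuation solutions that lie in $(-\epsilon,\nu]$ have energy tending to zero with the size of the perturbation. They therefore stay near $\{\rho_*\}\times\Lambda$, where all the data agree. Hence $\Phi_+$ and $\Phi_-$ give the same identification
$$H^*(\Lambda)=V_0(-\epsilon,\nu)=V_0(-\nu,\nu).$$

(1) Define $\Theta$ as $\Phi_-$ on $U_-(\nu-w,\nu)=U_-(-\nu,\nu)=H^*(L)$. The image of $\Theta(x)$ in $V_0(-\nu,\nu)$ is $x|_\Lambda$.

Suppose this class dies in $V_0(-\nu,w-\nu)$. Then it lies in
$$\partial V_0(\nu,w-\nu)=\partial\Phi_+U_+(\nu,w-\nu)\subset\Phi_+U_+(-\nu,\nu).$$
So $x|_\Lambda=x'|_\Lambda$ for some $x'\in H^*(L)$ that vanishes on $\Lambda_-$. Since $[\Lambda]=[\Lambda_-]$ in $H_*(L)$, we get $\langle x\smile y,[\Lambda]\rangle=\langle x'\smile y,[\Lambda_-]\rangle=0$.

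(2) Take $p_0,\dots,p_3\in[-w,w]$ as in $(*_w)$.

First let $p_2>-\nu$. The system $V_0$ has no generators in $(-\nu,-\epsilon]$. So we may assume $p_2\ge-\epsilon$, at the cost of lengthening windows by less than $\nu$. Then $\Phi_+$ maps onto $V_0(p_2,p_3)$. In $U_+$ we have $\partial\partial=0$, because all the generators involved lie in the single window $(-\nu,w]$. Hence $\partial\partial=0$ in $V_0$.

Now let $p_2\le-\nu$. Let $C(p,q)$ be the homology of the mapping cone of $\Phi_+$ in the window $(p,q]$. The maps $V_0\to C$ commute with $\partial$. On $(p_0,p_1]$ this map is an isomorphism, because $K_+$ has no generators there. So it suffices to show $\partial\partial=0$ in $C$.

The cone is acyclic on windows above 0, so $C(p_2,\min(p_3,0))$ maps onto $C(p_2,p_3)$. On the former group $\partial\partial=0$, because $(p_0,0]$ is an allowed window. ∎

## 7. Proofs of the theorems

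**Proof of Theorem A.** The mixed chords with length in $[a,b]$ are transverse, hence isolated and finite in number. By compactness, for small $\eta$ and $\nu$ there are no other mixed chords with length in $[\tilde a-\nu,\tilde b+\nu]$.

At $\tau=1$, first perturb $k$ to have positive second derivative on all of $(\rho_1,\rho_4)$, keeping its minimum equal to 0. By (4), the Hamiltonian chords with action in $[\tilde a-\nu,\tilde b+\nu]$ then inject into the mixed chords just described, and they are nondegenerate. A further small perturbation does not increase their number.

Take the partition so fine that $w_j-w_{j+1}<\nu$. Then $w_j\le W-\Delta(\tau_{j+1})$. Propositions 6 and 7(2) give the hypotheses of Proposition 3. By Proposition 7(1), the map $V_0(\nu-w,\nu)\to V_0(-\nu,w-\nu)$ has rank at least $\beta(L)$. So there are at least $\beta(L)$ mixed chords with length in $[a,b]$.

If there were no such chords, the transversality assumption would hold vacuously. This gives the last assertion. ∎

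**Proof of Theorem B.** In Case B we have $\tilde\Delta+2\nu\le W-\Delta$, so windows of length $\tilde\Delta+2\nu$ are available at every step. Composing the interleavings gives maps
$$V_0(-\tilde\Delta-\nu,\nu)\longrightarrow E:=V_M(\tilde a-\nu,\tilde b+\nu)\longrightarrow V_0(-\nu,\tilde\Delta+\nu),$$
whose composite is the window map. So the map $H^*(L)\to V_0(-\nu,w-\nu)$ of Proposition 7(1) factors through $E$, compatibly with cap operators.

Hence $\dim E\ge\beta(L)$, and the transverse count follows as before. Moreover, if $\beta(L)>0$, some composite of ${\rm cl}(L)$ cap operators of positive degree is nonzero on $E$.

Choose $\eta$ and $\nu$ so that $[\tilde a-\nu,\tilde b+\nu]\subset(a-\varepsilon,b+\varepsilon)$. Suppose the number $p$ of mixed chords with length in $(a-\varepsilon,b+\varepsilon)$ is finite. Let $O\subset\Lambda$ be a union of disjoint small discs around their starting points. By (4), $D_1$ has at most $p$ critical values in $[\tilde a-\nu,\tilde b+\nu]$. The corresponding Hamiltonian chords start in $O'=(1,1+\eta)\times O\subset L$.

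After a small perturbation, the generators of the complex computing $E$ form at most $p$ clusters of nearly equal action. Solutions within one cluster have energy tending to zero with the perturbation. By compactness in $\mathcal K$, they satisfy $u(0,0)\in O'$.

Since $O'$ is a disjoint union of balls, every class of positive degree is dual to a cycle that misses $O'$. Its cap operator therefore sends each cluster into strictly lower clusters. Any composite of $p$ such operators vanishes, so $p\ge{\rm cl}(L)+1$. ∎
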